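\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newtheorem{ttt}{Theorem}[section]
\newtheorem{lem}[ttt]{Lemma}
\newtheorem{cor}[ttt]{Corollary}
\newtheorem{prop}[ttt]{Proposition}
\theoremstyle{definition}
\newtheorem{tab}{Table}

\begin{document}

\begin{center}
{\bf\Large Infinite groups isospectral to finite simple groups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.7cm}

{\small{\bfseries Abstract:} Among finite groups, a nonabelian simple group is, with known exceptions, determined by its set of element orders up to finitely many possibilities. We show that among all groups the opposite is the rule. Let $2^e$ be the exponent of a Sylow $2$-subgroup of a finite group $H$. If $H$ has an element of order $2^em$ with odd $m\ge665$, then some infinite finitely generated group has the same element orders as $H$. Combined with a known result on $L_2(q)$, this shows that all but finitely many simple groups of Lie type in odd characteristic are unrecognizable by spectrum in the class of all groups. Alternating groups and classical groups in characteristic $2$ are also unrecognizable, except possibly when the degree or rank lies just above a power of~$2$. So are all proper direct powers of all but finitely many simple groups.\vspace{0.2cm}

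{\bfseries Keywords:} finite simple group, periodic group, spectrum, recognition by spectrum, prime graph, Burnside problem, periodic product}
\vspace{0.5cm}

For a periodic group $G$, finite or not, let $\omega(G)$ be its {\em spectrum}, the set of orders of its elements. Groups with equal spectra are called {\em isospectral}. The {\em prime graph} $GK(G)$ has the primes from $\omega(G)$ as vertices, and distinct primes $r$ and $s$ are adjacent when $rs\in\omega(G)$. A finite group $H$ is {\em recognizable in the class of all groups} if every group isospectral to $H$ is isomorphic to $H$, and {\em unrecognizable} in this class otherwise.

Vasil'ev and Vdovin \cite{VV} described the prime graphs of the finite simple groups with a view to recognizing these groups by spectrum. That problem is now solved within the class of finite groups \cite{GSV}. In the class of all groups it has been solved only for some groups $L_2(q)$ and a few other special cases (see Section~\ref{history}). The purpose of this article is to settle it, negatively, for most finite simple groups.

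The argument rests on one invariant. If $H$ is a finite group and $2^e$ is the greatest power of $2$ in $\omega(H)$, put
$$\kappa(H)=\max\{m\mid m\text{ is odd and }2^em\in\omega(H)\}.$$
After the preliminaries of Section~\ref{prelim}, we prove in Section~\ref{construction} that every $H$ with $\kappa(H)\ge665$ is isospectral to an infinite finitely generated group. In Sections~\ref{odd} and~\ref{even} we estimate $\kappa$ for the simple groups, and the estimates are collected in Section~\ref{tables}. Earlier work is discussed in Section~\ref{history}. The consequences for recognition are given in Section~\ref{applications}. The classification we obtain is not complete, and the cases left open are listed at the end of that section.

\section{Preliminaries}\label{prelim}

For a natural number $a$, we write $a_2$ for the greatest power of $2$ dividing $a$ and call $a/a_2$ the {\em odd part} of $a$. The $i$th cyclotomic polynomial is $\Phi_i$. A group has {\em period} $m$ if it satisfies the law $x^m=1$. The simple classical groups are $L_n^+(q)=L_n(q)$, $L_n^-(q)=U_n(q)$, $S_{2n}(q)$, $O_{2n+1}(q)$ and $O_{2n}^\pm(q)$. The letter $n$ attached to a classical group always has this meaning.

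We need two results from the theory of Burnside groups. In the first, the existence is due to Adian \cite{Ad76}. For the uniqueness see Ivanov \cite{Iv} and Adian and Atabekyan \cite{AA}.

\begin{lem}\label{product}
Let $m\ge665$ be odd, and let $F$ be the free product of a family $(A_i)_{i\in I}$ of groups without involutions. Then $F$ has exactly one normal subgroup $N$ with the following properties{\em:}
\begin{itemize}
\item[{\em (a)}] $N\cap A_i=1$ for every $i\in I${\em;}
\item[{\em (b)}] $N$ is the normal closure of a set of $m$th powers of elements of $F${\em;}
\item[{\em (c)}] every element of $F/N$ either has order dividing $m$ or is conjugate in $F/N$ to an element of the image of some $A_i$.
\end{itemize}
\end{lem}

The group $A=F/N$ is the {\em $m$-periodic product} of the $A_i$, and we identify each $A_i$ with its image in $A$. An automorphism of $F$ that permutes the subgroups $A_i$ carries $N$ to another normal subgroup satisfying (a)--(c). By uniqueness it leaves $N$ invariant. Thus
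\begin{equation}\label{descend}
\textit{every automorphism of $F$ permuting the $A_i$ induces an automorphism of $A$.}
\end{equation}

\begin{lem}\label{burnside}
{\em (Novikov and Adian, see \cite{Ad79})} For odd $m\ge665$, the free Burnside group $B(2,m)$ of period $m$ on two generators is infinite.
\end{lem}

Now let $L$ be a simple group of Lie type over a field of order $q$ and characteristic $p$, other than a Suzuki or Ree group. Apart from finitely many groups of characteristic $2$, which will not concern us, we have $L=\overline G_\sigma/Z$. Here $\overline G$ is a simply connected simple algebraic group, $\sigma$ is a Frobenius map and $Z=Z(\overline G_\sigma)$. Every element of $L$ of order prime to $p$ is the image of an element of $T=\overline T_\sigma$ for some $\sigma$-stable maximal torus $\overline T$. The map $\sigma$ acts on the cocharacter lattice $Y$ of $\overline T$ as $qw$, where $w$ has finite order, and
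$$T\simeq Y/(qw-1)Y$$
(see \cite[Chapter~3]{Car}). The next lemma is standard.

\begin{lem}\label{tori}
In this notation the following hold.
\begin{itemize}
\item[{\em 1.}] The exponent of $T$ divides $q^{|w|}-1$. If $w=\pm1$, it is equal to $q\mp1$.
\item[{\em 2.}] If $w$ has an eigenvalue of multiplicative order $i$, then $T$ has an element of order $\Phi_i(q)$.
\end{itemize}
\end{lem}

\begin{proof}
The first statement holds because $qw-1$ divides $(qw)^{|w|}-1=q^{|w|}-1$ in $\mathbb Z[w]$.

For the second, let $\zeta$ be a primitive $i$th root of unity. The quotient of $Y/\Phi_i(w)Y$ by its torsion subgroup is a nonzero torsion-free $\mathbb Z[\zeta]$-module on which $w$ acts as $\zeta$. So $Y$ maps onto a nonzero ideal $J$ of the Dedekind ring $\mathbb Z[\zeta]$, and $T$ maps onto
$$J/(q\zeta-1)J\simeq\mathbb Z[\zeta]/(q-\zeta^{-1})\simeq\mathbb Z/\Phi_i(q)\mathbb Z.\qedhere$$
\end{proof}

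\begin{lem}\label{unipotent}
{\em 1. (see \cite[Corollary~0.5]{Te})} Let $L$ be a group of Lie type in characteristic $p$, other than a Suzuki or Ree group. The exponent of a Sylow $p$-subgroup of $L$ is the least power of $p$ greater than the height of the highest root of $\overline G$.

{\em 2. (see \cite[Corollary~3]{But})} If $q$ is a power of $p$ and $n=p^{k-1}+1+s$ with $k,s\ge1$, then $L_n^\varepsilon(q)$ has an element of order $p^k(q^s-(\varepsilon1)^s)/(n,q-\varepsilon1)$.
\end{lem}

\section{Groups with a prescribed spectrum}\label{construction}

Periodic products of cyclic groups realize sets of odd numbers as spectra. In this section we obtain even orders as well, by letting a $2$-group permute the factors. First we show that different factors do not fuse.

\begin{lem}\label{fusion}
Let $m\ge665$ be odd, and let $A$ be the $m$-periodic product of periodic groups $A_i$, $i\in I$, without involutions. Then every element of $A$ has odd order. If $A_i$ is abelian and $j\ne i$, then no nontrivial element of $A_i$ is conjugate in $A$ to an element of $A_j$.
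\end{lem}

\begin{proof}
The first claim follows from Lemma~\ref{product}(c).

By \eqref{descend}, the group $A$ has an automorphism $\alpha$ that inverts every element of $A_i$ and fixes the other factors pointwise. Suppose that $y\in A_i$, $u\in A$ and $y^u\in A_j$. Then
$$y^u=\alpha(y^u)=(y^{-1})^{\alpha(u)},$$
so $h=u\,\alpha(u)^{-1}$ conjugates $y$ to $y^{-1}$. Hence $h^2$ centralizes $y$. Since $h$ has odd order, $h$ itself centralizes $y$. Therefore $y^2=1$, and so $y=1$.
\end{proof}

\begin{ttt}\label{realization}
Let $\omega$ be a finite nonempty set of natural numbers closed under taking divisors, and let $2^e$ be the greatest power of $2$ in $\omega$. Suppose that $2^em\in\omega$ for some odd $m\ge665$. Let $P$ be any finite group of exponent $2^e$, and let $X$ be any nontrivial group of period $m$. Then there is a periodic group $G=A\rtimes P$ such that
\begin{itemize}
\item[{\em 1.}] $\omega(G)=\omega${\em;}
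\item[{\em 2.}] $A$ has no involutions and contains a copy of $X${\em;}
\item[{\em 3.}] $G$ is generated by this copy of $X$ and finitely many further elements.
\end{itemize}
\end{ttt}

\begin{proof}
Let $\omega^*$ be the set of those $a\in\omega$ that are not powers of $2$. For $a\in\omega^*$ choose a cyclic subgroup $P_a\le P$ of order $a_2$. This is possible because $a_2$ divides $2^e$. Let $I_a$ be the set of right cosets of $P_a$ in $P$, and let $I_0$ be a regular right $P$-set. Denote by $I$ the disjoint union of $I_0$ and all the $I_a$.

For $i\in I_a$ let $A_i$ be a copy of a fixed cyclic group of order $a/a_2$. For $i\in I_0$ let $A_i$ be a copy of $X$. The group $P$ acts on the free product of the $A_i$: an element $c\in P$ sends each element of $A_i$ to the corresponding element of the copy $A_{ic}$. By \eqref{descend}, this gives an action of $P$ on the $m$-periodic product $A$ of the $A_i$. Put $G=A\rtimes P$. Statements 2 and 3 follow from the construction and Lemma~\ref{fusion}.

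We show that $\omega\subseteq\omega(G)$. The powers of $2$ in $\omega$ are orders of elements of $P$. Let $a\in\omega^*$ and $i\in I_a$. The stabilizer of $i$ in $P$ is a conjugate of $P_a$, and it centralizes $A_i$. Together these two subgroups generate a cyclic group of order $a$.

Conversely, let $g\in G$. Since $g^{2^e}\in A$, the element $g$ has finite order $2^jb$ with $b$ odd. Write $g=ty=yt$ with $|t|=2^j$ and $|y|=b$. Then $y\in A$, because $G/A$ is a $2$-group. Also $\langle t\rangle\cap A=1$, because $A$ has no involutions. Hence $t=uc$, where $u\in A$ and $c$ is an element of $P$ of order $2^j$. In particular, $j\le e$.

If $b$ divides $m$, then $|g|$ divides $2^em$ and so lies in $\omega$.

Suppose that $b$ does not divide $m$. By Lemma~\ref{product}(c), we may replace $g$ by a conjugate under $A$ and assume that $y\in A_i$ for some $i\in I$. This replacement does not change $c$. Since $X$ has period $m$, we have $i\in I_a$ for some $a\in\omega^*$. So $A_i$ is cyclic and $b$ divides $a/a_2$. The equality $y^{uc}=y$ gives
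$$y^u=y^{c^{-1}}\in A_{ic^{-1}}.$$
As $y\ne1$, Lemma~\ref{fusion} forces $ic^{-1}=i$. Thus $c$ lies in a conjugate of $P_a$, and $2^j$ divides $a_2$. Therefore $|g|$ divides $a$ and lies in $\omega$.
\end{proof}

\begin{cor}\label{criterion}
Let $H$ be a finite group with $\kappa(H)\ge665$, and let $P$ be its Sylow $2$-subgroup. Then $H$ is isospectral to an infinite finitely generated group $A\rtimes P$, where $A$ has no involutions. It is also isospectral to a group of this form of any prescribed infinite cardinality.
\end{cor}

\begin{proof}
Apply Theorem~\ref{realization} with $\omega=\omega(H)$ and $m=\kappa(H)$. For the first claim take $X=B(2,m)$ and use Lemma~\ref{burnside}. For the second take an abelian group $X$ of period $m$ and of the required cardinality.
\end{proof}

\section{Groups of Lie type in odd characteristic}\label{odd}

In this section $L$ is a simple group of Lie type over a field of odd order $q$, and $2^e$ is the greatest power of $2$ in $\omega(L)$.

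\begin{prop}\label{rankone}
{\em 1.} If $L=L_2(q)$ and $q\equiv\delta\pmod4$ with $\delta=\pm1$, then $\kappa(L)$ is the odd part of $q-\delta$.

{\em 2.} If $L={}^2G_2(q)$, then $\kappa(L)\ge(q-1)/2$.
\end{prop}

\begin{proof}
The even element orders of $L_2(q)$ are the even divisors of $(q-\delta)/2$. The Sylow $2$-subgroups of ${}^2G_2(q)$ are elementary abelian, this group has an element of order $q-1$, and $q\equiv3\pmod4$.
\end{proof}

For the other groups, fix an element $x\in L$ of order $2^e$. Choose $T$ and $w$ as in Section~\ref{prelim} so that $x$ lies in the image of $T$. This image is abelian. Hence $\kappa(L)$ is at least the order of any of its elements of odd order.

\begin{prop}\label{largerank}
If $L$ is a classical group with $n\ge18$, then $\kappa(L)\ge3280$.
\end{prop}

\begin{proof}
The stabilizer of a suitable subspace of the natural module shows that $L$ contains a central quotient of $SL_{17}(q)$ or, in the unitary case, of $SL_9(q^2)$. Both groups have a center of odd order. They contain $GL_{16}(q)$ and $GL_8(q^2)$ respectively, and so have an element of order $q^{16}-1$. Hence $2^e\ge(q^{16}-1)_2$.

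By Lemma~\ref{tori}, $2^e$ divides $q^{|w|}-1$. If $16$ did not divide $|w|$, we would have
$$(q^{|w|}-1)_2\le(q^8-1)_2<(q^{16}-1)_2.$$
So $16$ divides $|w|$, and $w$ has an eigenvalue whose order $i$ is a multiple of $16$. By Lemma~\ref{tori} again, $T$ has an element of order
$$\Phi_i(q)=\Phi_{i/8}(q^8)\ge q^8-1\ge6560.$$

The number $\Phi_i(q)$ is not divisible by $4$, so its odd part is at least $3280$. If an odd prime $r$ divides $\Phi_i(q)$, then the order of $q$ modulo $r$ equals $i$ divided by a power of $r$. This order is a multiple of $16$, so $r$ does not divide $q^2-1$ and hence does not divide $|Z|$. Thus the odd part of $\Phi_i(q)$ is an element order of the image of $T$ in $L$.
\end{proof}

\begin{prop}\label{largefield}
Suppose that $L$ is exceptional, or that $L$ is classical with $n\le17$ and $L\not\simeq L_2(q)$. Then $\kappa(L)\ge(q-1)/34$.
\end{prop}

\begin{proof}
By Proposition~\ref{rankone} we may assume that $L$ is not a Ree group. We have $|Z|\le17$. So it is enough to find in $T$ an element of odd order at least $(q-1)/2$.

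If $w$ has an eigenvalue of order $i\ge3$, then $T$ has an element of order $\Phi_i(q)$. This number is at least $(q-1)^2$ and is not divisible by $4$, so we are done. If both $1$ and $-1$ are eigenvalues of $w$, then $T$ has elements of orders $q-1$ and $q+1$. One of these numbers is twice an odd number, and we are done again.

It remains to consider $w=\pm1$, where we use a different element. By Lemma~\ref{tori},
$$2^e\le(q\mp1)_2\le(q^2-1)_2/2.$$
The group $L$ contains a central quotient of one of $SL_3(q)$, $SU_3(q)$ and $Sp_4(q)$. Each of these has an element of order $q^2-1$ and a center of order at most $3$. Hence $L$ has an element of order $(q^2-1)/c$ with $c\le3$. The $2$-part of this order is at least $(q^2-1)_2/2\ge2^e$, so it equals $2^e$. Its odd part is at least $(q-1)/6$.
\end{proof}

\section{Alternating groups and groups in characteristic 2}\label{even}

For the groups in this section, an element of order $2^e$ may occupy almost all of the natural set or module. The value of $\kappa$ depends on the room that is left.

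\begin{prop}\label{alt}
Let $L=Alt_n$, and define $e$ by $2^e\le n-2<2^{e+1}$. If $n\ge2^e+28$, then $\kappa(L)\ge1155$.
\end{prop}

\begin{proof}
An even permutation of order $2^j>1$ has a cycle of length $2^j$ and one more cycle of even length. So it moves at least $2^j+2$ points, and $j\le e$. Disjoint cycles of lengths $2^e$, $2$, $3$, $5$, $7$ and $11$ move $2^e+28$ points. Their product is an even permutation of order $2^e\cdot1155$.
\end{proof}

\begin{prop}\label{chartwo}
Let $q$ be even, let $L$ be one of the simple groups below, and let $2^e$ be the greatest power of $2$ in $\omega(L)$.
\begin{itemize}
\item[{\em 1.}] If $L=L_n^\varepsilon(q)$, then $2^{e-1}<n\le2^e$. If $s=n-2^{e-1}-1\ge1$, then
$$\kappa(L)\ge\frac{q^s-(\varepsilon1)^s}{(n,q-\varepsilon1)}.$$
\item[{\em 2.}] If $L=S_{2n}(q)$, then $2^{e-1}<2n\le2^e$. If $s=n-2^{e-2}-1\ge1$, then $\kappa(L)\ge q^s+1$.
\item[{\em 3.}] If $L=O_{2n}^\varepsilon(q)$ with $n\ge4$, then $2^{e-1}<2n-2\le2^e$. If $s=n-2^{e-2}-2\ge1$, then $\kappa(L)\ge q^s-1$.
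\item[{\em 4.}] If $L=E_8(q)$, then $\kappa(L)\ge q+1$.
\end{itemize}
In cases {\em 1--3} we have $\kappa(L)\ge665$ whenever $s\ge11$.
\end{prop}

\begin{proof}
The highest roots of $A_{n-1}$, $C_n$, $D_n$, $E_7$ and $E_8$ have heights $n-1$, $2n-1$, $2n-3$, $17$ and $29$. So the values of $e$ are given by the first part of Lemma~\ref{unipotent}. Statement 1 now follows from the second part of that lemma.

In case 2, the group $L$ contains $Sp_{2(n-s)}(q)\times Sp_{2s}(q)$. Since $2(n-s)-1=2^{e-1}+1$, the first factor has an element of order $2^e$. The second has an element of order $q^s+1$.

In case 3, the group $L$ contains $\Omega^\varepsilon_{2(n-s)}(q)\times\Omega_{2s}^+(q)$. Since $2(n-s)-3=2^{e-1}+1$, the first factor has an element of order $2^e$. The second has an element of order $q^s-1$.

In case 4, we have $2^e=32$ and $L\ge E_7(q)\times SL_2(q)$. The factors have elements of orders $32$ and $q+1$.

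Finally, for $s\ge11$ each bound in 1--3 is at least $(q^s-1)/(q+1)\ge(2^{11}-1)/3>665$.
\end{proof}

\section{On recognition by spectrum in the class of all groups}\label{history}

For finite groups, the starting point is the position of the prime $2$ in the prime graph. By \cite[Theorem~7.1]{VV}, in every finite simple group other than certain alternating groups, some prime is non-adjacent to $2$. Together with a theorem of Vasil'ev \cite{Vas}, this shows that a finite group isospectral to such a simple group has at most one nonabelian composition factor. The work that followed was completed by Grechkoseeva, Staroletov and Vasil'ev.

\begin{ttt}\label{finite}
{\em (see \cite[Theorem~1]{GSV})} Let $L$ be a finite nonabelian simple group. Unless $L$ belongs to an explicit list of groups, every finite group isospectral to $L$ is almost simple with socle $L$. The list contains no alternating group of degree greater than $10$ and no group of Lie type of rank greater than $4$.
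\end{ttt}

If only finitely many finite groups are isospectral to $L$, then every locally finite group isospectral to $L$ is finite \cite[Corollary~4.1]{Sur}. An infinite group isospectral to such an $L$ therefore contains a counterexample to the bounded Burnside problem. Accordingly, far less is known about arbitrary groups, and \cite{GSV} leaves this case aside. A few small simple groups have been shown to be recognizable in the class of all groups, for instance $L_2(7)$ \cite{LK} and $L_3(4)$ \cite{MJ}. There is also one infinite series, found by Zhurtov and Mazurov.

\begin{ttt}\label{ZM}
{\em (see \cite{ZM})} For even $q\ge4$, the group $L_2(q)$ is recognizable in the class of all groups.
\end{ttt}

Since $\kappa(L_2(q))=1$ for even $q$, the hypothesis on $\kappa$ in Corollary~\ref{criterion} cannot be dropped.

The closest predecessor of our results is the work of Mazurov, Ol'shanskii and Sozutov \cite{MOS}. Using the theory of Burnside groups of large even period, they found simple groups that are recognizable among finite groups but not among all groups. We need the following special case of their result.

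\begin{ttt}\label{MOS}
{\em (see \cite{MOS})} If $q$ is a prime power with $q\equiv\pm1\pmod{2^{49}}$, then $L_2(q)$ is unrecognizable in the class of all groups.
\end{ttt}

In these groups all even element orders divide a single number. A simple group of higher rank has many maximal even orders, and Theorem~\ref{realization} produces all of them using only an odd period. Periodic products are Adian's, and letting a finite group permute the generators of a Burnside group is a familiar device. The new step is to combine the two so that the stabilizers of the factors, through Lemma~\ref{fusion}, control every element of even order.

\section{Applications}\label{applications}

We can now state the main result.

\begin{ttt}\label{main}
Let $L$ be a finite simple group satisfying the conditions of some row of Table~{\em\ref{result}}, and let $P$ be a Sylow $2$-subgroup of $L$. Then there is an infinite finitely generated group $G=A\rtimes P$, where $A$ has no involutions, such that $\omega(G)=\omega(L)$. In particular, $L$ is unrecognizable in the class of all groups.
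\end{ttt}

\begin{proof}
By Propositions \ref{rankone}--\ref{largefield}, \ref{alt} and \ref{chartwo}, we have $\kappa(L)\ge665$. Apply Corollary~\ref{criterion}.
\end{proof}

The theorem applies, for example, to $Alt_{60}$, $L_{27}(2)$ and $L_2(2659)$. Every $2$-subgroup of $G$ embeds in $P$, so knowing the Sylow $2$-subgroup as well as the spectrum does not restore recognizability. Every finite subgroup of $G$ has a normal $2$-complement and is therefore soluble. In contrast with Theorem~\ref{finite}, the group $G$ contains no finite nonabelian simple subgroup.

\begin{cor}\label{oddchar}
All but finitely many finite simple groups of Lie type in odd characteristic are unrecognizable in the class of all groups. For $q>2^{59}$, the group $L_2(q)$ is recognizable in this class if and only if $q$ is even.
\end{cor}

\begin{proof}
Apart from the groups $L_2(q)$, Theorem~\ref{main} omits only groups with $q<22611$ that are exceptional or have $n\le17$. There are finitely many of these.

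Let $q>2^{59}$ be odd and $q\equiv\delta\pmod4$ with $\delta=\pm1$. If the odd part of $q-\delta$ is at least $665$, then Theorem~\ref{main} applies to $L_2(q)$. Otherwise $2^{49}$ divides $q-\delta$, and Theorem~\ref{MOS} applies. For even $q$ use Theorem~\ref{ZM}.
\end{proof}

Some direct powers of simple groups are recognizable among finite groups. Examples are the squares of most Suzuki groups \cite{WVGZ} and the groups $L_n(2)^k$ with $n=2^l\ge56k^2$ \cite{YGSV}. In the class of all groups this essentially never happens, whatever the type or the characteristic.

\begin{cor}\label{powers}
Let $L$ be a finite group with an element of odd order at least $665$. Then for every $k\ge2$ the group $L^k$ is isospectral to an infinite finitely generated group. This applies to all but finitely many finite simple groups $L$.
\end{cor}

\begin{proof}
Take a $2$-element of the greatest possible order in the first factor and an element of odd order at least $665$ in the second. Their product shows that $\kappa(L^k)\ge665$, and Corollary~\ref{criterion} applies. By the classification of finite simple groups and Zsigmondy's theorem, only finitely many simple groups have all their prime divisors below $665$.
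\end{proof}

Finally, the restrictions on prime graphs that underlie the finite theory disappear for groups of finite period.

\begin{cor}\label{graphs}
Let $\Gamma$ be a finite nonempty graph whose vertices are primes and in which $2$ is not an isolated vertex. Then $\Gamma=GK(G)$ for some infinite finitely generated group $G$ of finite period.
\end{cor}

\begin{proof}
If $2$ is a vertex of $\Gamma$, let $r$ be one of its neighbours and put $a=2r^6$. Otherwise let $r$ be any vertex and put $a=r^6$. Let $\omega$ consist of the divisors of $a$, the vertices of $\Gamma$, and the products of pairs of adjacent vertices. Apply Theorem~\ref{realization} with $m=r^6\ge729$, with $P$ of order $a_2$, and with $X=B(2,m)$.
\end{proof}

Our results leave the following nonabelian simple groups outside their scope:
\begin{itemize}
\item the sporadic groups and finitely many groups of Lie type;
\item the groups $Alt_n$ with $2^e+2\le n\le2^e+27$;
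\item those classical groups in characteristic $2$ for which the parameter $s$ of Proposition~\ref{chartwo} is at most $10$ and the inequality in Table~\ref{result} fails;
\item the exceptional groups in characteristic $2$ other than $E_8(q)$.
\end{itemize}
The second and third items involve only $O(\log x)$ values of $n\le x$. The list includes the recognizable groups of Theorem~\ref{ZM}, so no uniform negative answer is possible for it. We prove nothing new about the groups in this list.

\section{Resulting table}\label{tables}

In the table, $2^e$ is the greatest power of $2$ in $\omega(L)$. Its value is given in Proposition~\ref{alt} for alternating groups and in Proposition~\ref{chartwo} for classical groups in characteristic $2$. In every row the conditions imply that $\kappa(L)\ge665$.

\begin{tab}\label{result}
{\bfseries Simple groups isospectral to infinite finitely generated groups}
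\begin{center}
{\small\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l|l|c|}\hline
$L$ & Conditions & Proposition\\ \hline
$Alt_n$ & $n\ge2^e+28$ & \ref{alt}\\ \hline
$L_2(q)$, $q$ odd & $q\equiv\delta\pmod4$, $\delta=\pm1$, and & \ref{rankone}\\
 & the odd part of $q-\delta$ is at least $665$ & \\ \hline
classical, $q$ odd & $n\ge18$ & \ref{largerank}\\ \hline
Lie type other than $L_2(q)$, $q$ odd & $q\ge22611$ & \ref{largerank}, \ref{largefield}\\ \hline
$L_n^\varepsilon(q)$, $q$ even & $s=n-2^{e-1}-1$ and & \ref{chartwo}\\
 & $q^s-(\varepsilon1)^s\ge665\,(n,q-\varepsilon1)$ & \\ \hline
$S_{2n}(q)$, $q$ even & $s=n-2^{e-2}-1$ and $q^s+1\ge665$ & \ref{chartwo}\\ \hline
$O_{2n}^\varepsilon(q)$, $q$ even, $n\ge4$ & $s=n-2^{e-2}-2$ and $q^s-1\ge665$ & \ref{chartwo}\\ \hline
$E_8(q)$, $q$ even & $q\ge1024$ & \ref{chartwo}\\ \hline
\end{tabular}}
\end{center}
\end{tab}

\end{document}
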